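# Gieseker–Hitchin pairs in a Hilbert scheme: a short proof of the Balaji–Barik–Nagaraj theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balaji, Barik and Nagaraj constructed a normal crossing degeneration of the moduli space of Hitchin pairs. It has a proper Hitchin map, whose general fibre maps to a compactified Jacobian with toric fibres. We give a short proof of these results that assumes nothing from the theory of Gieseker bundles. We realize the degeneration as an open and closed subscheme of a relative Hilbert scheme over the moduli space of sheaves on spectral curves. The proof works in every characteristic.

## 1. Introduction

### Setting

Let $k$ be an algebraically closed field. Let $R$ be the local ring of a smooth $k$-curve at a closed point, with uniformizer $t$ and fraction field $K$. Put $S=\operatorname{Spec}R$, with closed point $s$.

Let $X\to S$ be flat and projective, with $X$ regular and $X_K$ a smooth curve of genus $g\ge2$. As in the main theorems of [BBN], the closed fibre $C$ is an integral curve whose only singularity is a node $p$. Fix a line bundle $L$ on $X$ of relative degree $\ell>2g-2$, and coprime integers $n\ge1$ and $d$. We write $L$ also for its pullbacks. Test schemes are locally noetherian.

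A *Hitchin pair* on a geometric fibre of $X$ is a torsion-free sheaf $E$ with a map $\theta:E\to E\otimes L$. It is *stable* if $\chi(E')/\operatorname{rk}E'<\chi(E)/\operatorname{rk}E$ for every $\theta$-invariant subsheaf $0\ne E'\subsetneq E$.

Let $\tilde C$ be the normalization of $C$, with points $p_1,p_2$ over $p$. Let $C^{(m)}$ be obtained from $\tilde C$ by joining $p_1$ to $p_2$ by a chain of $m$ projective lines, with $C^{(0)}=C$. A *modification* over an $S$-scheme $T$ is a proper morphism $\nu:X'\to X_T$, with $X'$ flat over $T$, whose geometric fibres are isomorphisms or contractions $C^{(m)}\to C$.

A *stable Gieseker–Hitchin pair* over $T$ consists of a modification, a vector bundle $V$ on $X'$ of rank $n$ and degree $d$, and a map $\phi:V\to V\otimes L$, such that on each geometric fibre:

* **(G1)** on every contracted line, $V$ is globally generated and has positive degree;
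* **(G2)** $\nu_*V$ is torsion-free and $\nu_*(V,\phi)$ is stable.

A summand $\mathcal O(b)$ with $b\ge2$ on a contracted line would have a nonzero section vanishing at both nodes, giving torsion in $\nu_*V$. So only $\mathcal O$ and $\mathcal O(1)$ occur, and this is the definition of [BBN]. Two pairs are *equivalent* if they are isomorphic over $X_T$ after twisting by a line bundle from $T$.

The *Hitchin base* $A$ is the affine space over $S$ attached to $\bigoplus_{i=1}^nH^0(X,L^i)$. These modules commute with base change because $\ell>2g-2$. A point $a\in A(T)$ is a polynomial $\lambda^n+a_1\lambda^{n-1}+\dots+a_n$. It cuts out a *spectral cover* $\psi:Y_a\to X_T$ in the total space of $L$, with
$$\psi_*\mathcal O=\mathcal O\oplus L^{-1}\oplus\dots\oplus L^{1-n}.\tag{1}$$
Call $a\in A_s(k)$ *good* if it has $n$ distinct roots at $p$ and the curve $Y_a$ is nonsingular outside $\psi^{-1}(p)$.

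Finally, call an $S$-scheme of finite type a *normal crossing model* if its generic fibre is smooth and its completed local rings at the closed points of its closed fibre have the form
$$\hat R[[t_0,\dots,t_m,w_1,\dots,w_r]]/(t_0\cdots t_m-t).\tag{2}$$
Such a scheme is regular and $S$-flat, and its closed fibre is a reduced divisor with analytic normal crossings.

### The theorem

**Theorem** ([BBN, Theorems 1.1–1.3]).

1. *The étale sheafification of the functor of equivalence classes of stable Gieseker–Hitchin pairs is represented by a quasi-projective $S$-scheme $G$. It is a normal crossing model, and $G_K$ is the moduli space of stable Hitchin pairs of rank $n$ and degree $d$ on $X_K$.*
2. *The characteristic polynomial defines a projective morphism $\mathsf g:G\to A$.*
3. *A general point of $A_s$ is good.*

*Now let $\xi\in A(S)$ with $\xi(s)$ good, and put $Y=Y_\xi$ and $G_\xi=\mathsf g^{-1}(\xi)$. Let $P\to S$ be the compactified Picard scheme of rank one torsion-free sheaves of degree $\delta=d+\ell\binom n2$ on the fibres of $Y$.*

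4. *The curve $Y_K$ is smooth and geometrically connected, and $Y_s$ is an integral curve with exactly $n$ nodes.*
5. *$G_\xi$ is a projective normal crossing model. Direct image defines a projective birational morphism $\nu_*:G_\xi\to P$. It is an isomorphism over the locus of line bundles, and over $K$ it is the classical spectral correspondence.*
6. *If $\eta\in P_s(k)$ is non-free at exactly $j\ge1$ nodes, then the scheme-theoretic fibre of $\nu_*$ over $\eta$ is the toric variety of the Weyl chambers of $PGL_j$.*

Here $P$ is Caporaso's compactification [Ca] in the sheaf-theoretic form used in [BBN]; see [Pa]. The toric variety in part 6 is the closure of a maximal torus in the wonderful compactification of $PGL_j$ [BK, §6.1].

### Previous work

Without a Higgs field, the degeneration is due to Gieseker [Gi] in rank two and to Nagaraj and Seshadri [NS] in general. Kausz [Ka] constructed the corresponding stack.

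The proof in [BBN] is built on [NS]. It imports a parameter scheme with its local theory, a procedure for forming its GIT quotient, and a classification of reflexive modules on the surfaces $xy=t^r$. It adds a parameter space of Higgs fields, an iterated blow-up computation, and separate properness arguments for $\nu_*$ and $\mathsf g$. For the toric fibres it computes the open orbit and appeals to Seshadri's description of the fibres without Higgs field as wonderful compactifications.

Later work treats Higgs fields valued in the canonical or log canonical bundle, in characteristic zero. Ben-Bassat, Das and Pantev [BDP] prove completeness and flatness of the Hitchin map on the moduli stack. Donagi and Fernandez Herrero [DF] construct moduli spaces with proper flat Hitchin maps over all stable pointed curves. They use $\Theta$-stability and good moduli spaces, and they take as input that the stack of Gieseker bundles is projective over the stack of torsion-free sheaves.

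### What is new

The contribution of this paper is the proof. Let $N\to A$ be the moduli space of stable sheaves on spectral curves. Let $Z\to X_N$ parametrize the rank $n$ quotients of the universal Hitchin pair that have the prescribed characteristic polynomial. We show that
$$G\ \subset\ \operatorname{Hilb}(Z/N)\longrightarrow N\longrightarrow A,$$
with $G$ open and closed in the Hilbert scheme. This shortens each stage.

* An Euler characteristic count gives representability. No quotient is taken beyond the standard moduli space $N$.
* One closedness argument gives the projectivity of both $\nu_*$ and $\mathsf g$. It needs no classification of reflexive modules.
* $P$ is simply the fibre of $N$ over $\xi$.
* One lemma gives normal crossings for both $G$ and $G_\xi$.
* The fibre over $\eta$ is a space of chains in $(\mathbb P^1)^j$, each cut out by $j-1$ explicit equations.

We also dispense with two assumptions used in [BBN] for the general Hitchin fibre: characteristic zero and very ampleness of $L$.

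Several ingredients are known ideas, and we prove each in the form we need. Embedding the curves $C^{(m)}$ in Grassmannians, and the content of Lemmas 1 and 3, go back to [Gi, NS]. That descent of the Higgs field is a closed condition is used in [DF]. The obstruction calculation in Proposition 5 follows [Ni, BR, BBN]. The local freeness argument in Proposition 6 is that of Artin and Verdier [AV]. The relation of chains of lines to complete collineations and to Weyl chambers is due to Thaddeus [Th], Losev–Manin [LM] and Batyrev–Blume [BB].

### Standard results used

Besides Hilbert schemes and textbook facts about curves and surfaces, we use the following.

**(M) Moduli of sheaves** ([Si, Theorem 1.21], [La], [HL, §4.3]). Consider a polarized projective morphism of finite type $S$-schemes with geometrically connected fibres. Fix a Hilbert polynomial for which semistable sheaves on geometric fibres are stable. Then the étale sheafification of the functor of flat families of such sheaves is represented by a scheme projective over the base. Families with the same classifying map differ by a line bundle from the parameter scheme, and their automorphisms are scalars.

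**(D) Nodal curves** ([DM, §1], [Kn], [St]). A projective nodal curve has a miniversal deformation over a formally smooth base. Near its nodes this deformation has equations $xy=t_i$, where the $t_i$ are part of a coordinate system. The locus where all $t_i$ vanish is the deformation space of the pointed normalization. A stable curve has no infinitesimal automorphisms, so its miniversal deformation is universal. A family of semistable curves of genus at least $2$ has a unique stabilization, which commutes with base change.

## 2. Bundles on modifications

For a coherent sheaf $E$, let $\operatorname{Gr}_n(E)$ be the scheme of its locally free quotients of rank $n$. Its tautological quotient is denoted by $Q$. We use the following observation twice.

$(\ast)$ *If $\nu$ is proper with fibres of dimension at most one and $R^1\nu_*\mathcal O=0$, then $R^1\nu_*$ vanishes on every coherent quotient of $\nu^*E$.*

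Indeed, locally on the target such a sheaf is a quotient of a trivial bundle, and $R^2\nu_*=0$.

**Lemma 1.** *Let $\nu:X'\to X_T$ be a modification. Let $V$ be a rank $n$ bundle on $X'$ that is globally generated on every contracted line, and put $E=\nu_*V$.*

(a) *$R^1\nu_*V=0$, and $E$ is $T$-flat and commutes with base change. Also $R\nu_*\mathcal O=\mathcal O$.*

(b) *The map $\nu^*E\to V$ is surjective.*

(c) *If (G1) holds, the induced map $X'\to\operatorname{Gr}_n(E)$ is a closed immersion.*

*Proof.* First consider a geometric fibre $C^{(m)}$ with $m\ge1$, and its chain $D=D_1\cup\dots\cup D_m$. We have $H^1(D_i,V(-q))=0$ for every $q\in D_i$. Adding one line at a time, we see that $H^1(D,V)=0$ and that sections of $V$ on any subchain extend to $D$. The kernel of $V\to V|_D$ is supported on $\tilde C$, which is finite over $C$. Hence $R^1\nu_*V=0$ and $E\to H^0(D,V)$ is onto. This gives (b) on the fibre.

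For (c), a proper morphism of $C$-schemes is a closed immersion if it is so over every point of $C$. The scheme-theoretic fibre of $\nu$ over $p$ is $D$. So it suffices to find, for each subscheme $\zeta\subset D$ of length two, a section of $V|_D$ that vanishes at a point of $\zeta$ but not on $\zeta$.

If $\zeta$ lies in one line, use an ample summand of $V$ on that line and extend. Otherwise let $i$ be minimal with $\zeta\subset D_1\cup\dots\cup D_i$. Take a section of an ample summand of $V|_{D_i}$ with a simple zero at $D_{i-1}\cap D_i$ and no other zero on $\zeta$. Extend it by zero to the left and arbitrarily to the right.

Now let $T$ be arbitrary. Locally on $X_T$, a bounded Čech complex of $T$-flat modules computes $R\nu_*V$ after any base change. Its top nonzero cohomology is coherent and commutes with base change. By the vanishing on fibres and Nakayama's lemma, it lies in degree zero. So the complex is a finite flat right resolution of $E$, and $E$ is flat and commutes with base change. The same applies to $\mathcal O$. The equality $\nu_*\mathcal O=\mathcal O$ and assertions (b) and (c) can now be checked on geometric fibres. ∎

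## 3. The construction

A sheaf on $Y_a$ is the same as a sheaf $E$ on $X_T$ with a map $\theta:E\to E\otimes L$ satisfying $a(\theta)=0$ (cf. [BNR]). On geometric fibres, pure one-dimensional sheaves correspond to torsion-free $E$, and subsheaves correspond to invariant subsheaves. So the two notions of stability agree when we polarize by $L$.

Spectral curves are connected by (1), and semistability equals stability because $\gcd(n,d)=1$. Applying (M) to the universal spectral cover gives a **projective** morphism
$$N\to A.$$
Here $N$ parametrizes triples $(E,\theta,a)$ such that $(E,\theta)$ is a stable Hitchin pair of rank $n$, $\chi(E)=d+n(1-g)$, and $a(\theta)=0$.

For a family of such triples, let
$$Z\subset\operatorname{Gr}_n(E)$$
be the locus where $\theta$ descends to a map $\phi:Q\to Q\otimes L$ with characteristic polynomial $a$. It is a closed subscheme, since both conditions say that a map to a vector bundle vanishes.

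A universal family on $N$ exists only étale locally, but this causes no difficulty. Choose $b$ such that the fibrewise Euler characteristic $e=\chi(E\otimes L^b)$ is positive. Scalar automorphisms of $E$ act trivially on $Z$ and on the relatively ample line bundle $(\det Q)^e\otimes\det R\Gamma(E\otimes L^b)^{-n}$. So $Z$ descends to a projective $X_N$-scheme.

Let $H\subset\operatorname{Hilb}(Z/N)$ parametrize the subschemes $X'$ with
$$\chi\bigl(X',L^\alpha\otimes(\det Q)^\beta\bigr)=\alpha\ell+\beta d+1-g\qquad\text{for all }\alpha,\beta\in\mathbb Z.\tag{3}$$
This condition is open and closed and fixes the Hilbert polynomial, so $H$ is projective over $N$. Define the open subscheme
$$G=\{X'\in H:\ X'\text{ is a nodal curve and }H^1(X',L)=0\},$$
where smooth curves count as nodal. It is quasi-projective over $S$.

**Proposition 2.** *$G$ represents the sheafified functor of stable Gieseker–Hitchin pairs, and the composite $G\to N\to A$ is the characteristic polynomial. Moreover $G_K=H_K$.*

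*Proof.* **From curves to pairs.** Take a geometric point $X'$ of $H$, lying over $(E,\theta,a)$. Let $\nu$ be its projection to the corresponding fibre of $X$. Away from $p$ the sheaf $E$ is locally free of rank $n$, so $\nu$ is a closed immersion there. By (3), $\nu$ is dominant. Hence it is an isomorphism away from $p$. In particular $G_K=H_K$.

Suppose now that the point lies in $G_s$. The vanishing of $H^1(X',L)$ and the Leray sequence give $R^1\nu_*\mathcal O=0$. By $(\ast)$, also $R^1\nu_*V=0$, where $V=Q|_{X'}$. Consider the natural maps
$$\mathcal O_C\to\nu_*\mathcal O_{X'},\qquad E\to\nu_*V.$$
They are isomorphisms away from $p$ and their sources are torsion-free, so they are injective. By (3) and Riemann–Roch, in each case source and target have the same Euler characteristic. Hence **both maps are isomorphisms**.

The first isomorphism shows that $\nu$ has connected fibres. So either $X'=C$, or $X'=\tilde C\cup D$ with $D$ a connected curve meeting $\tilde C$ at $p_1$ and $p_2$. In the second case $D$ has arithmetic genus zero by (3), so it is a tree of lines. Condition (G1) holds because $D$ is embedded in a Grassmannian.

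The second isomorphism gives (G2). If a line of $D$ met the rest of $X'$ in only one point, $V$ would have a nonzero section supported on that line, and $\nu_*V$ would have torsion. So $D$ is a chain from $p_1$ to $p_2$, and $(X',V,\phi)$ is a stable Gieseker–Hitchin pair.

Thus a $T$-point of $G$ gives, étale locally, such a pair over $T$. By Lemma 1(a), $E\to\nu_*V$ is a map of $T$-flat sheaves that is an isomorphism on fibres. So it is an isomorphism.

**From pairs to curves.** Let $(X',V,\phi)$ be a stable Gieseker–Hitchin pair over $T$. Since $\nu_*\mathcal O=\mathcal O$, the characteristic polynomial $a$ of $\phi$ lies in $A(T)$. Put $(E,\theta)=\nu_*(V,\phi)$. By Lemma 1(a) and the Cayley–Hamilton theorem, $(E,\theta,a)$ defines a $T$-point of $N$. Lemma 1(c) embeds $X'$ in $Z_T$. Riemann–Roch gives (3), and $H^1(L)=0$ on the fibres of $X'$ because $R\nu_*\mathcal O=\mathcal O$. We obtain a $T$-point of $G$.

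The two constructions are mutually inverse and commute with base change. ∎

Over $K$ all modifications are trivial, so $G_K$ is the classical moduli space of stable Hitchin pairs.

## 4. Normal crossings

Let $U'$ and $U$ be the bases of the miniversal deformations of $C^{(m)}$ and $C$. Stabilization defines a morphism $c:U'\to U$.

**Lemma 3.** *In suitable coordinates, $c(t_0,\dots,t_m,\mathbf u)=(t_0\cdots t_m,\mathbf u)$, and the first coordinate $\tau$ on $U$ is the smoothing parameter of the node.*

*Proof.* By (D), choose coordinates $(\tau,\mathbf u)$ on $U$ and smoothing parameters $t_0,\dots,t_m$ on $U'$. Algebraize both families over the spectra of the complete local rings.

A semistable curve is singular exactly when its stabilization is. So $c^*\tau$ is a unit times a product of positive powers of the $t_i$. At the generic point of $\{t_i=0\}$ the curve has a single node, so it is already stable. There $c^*\tau$ and $t_i$ generate the same ideal, namely that of the image of the singular subscheme of the family. So all exponents equal one. After rescaling $t_0$ we have $c^*\tau=t_0\cdots t_m$.

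A two-pointed line is rigid. Hence $\{t_0=\dots=t_m=0\}$ and $\{\tau=0\}$ are both the deformation space of $(\tilde C,p_1,p_2)$, and $c$ identifies them. So the $t_i$ and $c^*\mathbf u$ form a coordinate system on $U'$. ∎

Below, $B\to B_0$ denotes a surjection of local Artin $R$-algebras with residue field $k$ and with kernel of length one.

**Lemma 4.** *Let $F$ be a closed subscheme of $G$ with the following property.*

**(E)** *Given a $B_0$-point $(X'_0,V_0,\phi_0)$ of $F$ and a modification $X'$ over $B$ extending $X'_0$, the pair $(V_0,\phi_0)$ extends to a pair on $X'$ that defines a $B$-point of $F$.*

*Then the completed local rings of $F$ at the closed points of $F_s$ have the form (2).*

*Proof.* Let $\hat F$ be the completion at such a point, with underlying curve $C^{(m)}$. The family $X$ defines a map $\operatorname{Spf}\hat R\to U$. Since $X$ is regular, $\tau$ pulls back to a uniformizer. By Lemma 3,
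$$W:=U'\times_U\operatorname{Spf}\hat R\ \cong\ \operatorname{Spf}\hat R[[t_0,\dots,t_m]]/(t_0\cdots t_m-t).$$
A modification $X'\to X_B$ is the stabilization of $X'$, and $C$ has no infinitesimal automorphisms. So $W$ carries a modification, and by versality of $U'$ the universal modification over $\hat F$ is its pullback under some $f:\hat F\to W$.

It suffices to show that $f$ is formally smooth. Let $h_0\in\hat F(B_0)$, and let $w\in W(B)$ lift $f(h_0)$. By (E), $h_0$ lifts to a point $h\in\hat F(B)$ whose curve is that of $w$. Thus $f(h)$ and $w$ are lifts of $f(h_0)$ that define isomorphic extensions of the curve of $h_0$. They differ by a tangent vector of $U'$ with zero Kodaira–Spencer class. By miniversality, $f(h)=w$. ∎

**Proposition 5.** *$G$ is a normal crossing model.*

*Proof.* We check (E). Let $(V,\phi)$ on $C^{(m)}$ be the closed fibre of $(V_0,\phi_0)$, and put $E=\nu_*V$. The bundle $V_0$ extends to $X'$ because $H^2$ vanishes on a curve. The obstruction to extending $\phi_0$ lies in $H^1(\mathcal End\,V\otimes L)$. Changing the extension of $V_0$ by a class $\alpha\in H^1(\mathcal End\,V)$ changes this obstruction by $\pm[\phi,\alpha]$. So it suffices to show that
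$$[\phi,-]:H^1(\mathcal End\,V)\to H^1(\mathcal End\,V\otimes L)$$
is onto.

The dualizing sheaf of $C^{(m)}$ is $\nu^*\omega_C$. By Serre duality, the cokernel is dual to the space of maps
$$\gamma:V\to V\otimes\nu^*(\omega_C\otimes L^{-1})$$
that commute with $\phi$. Since $\ell>2g-2$, the map $\nu_*\gamma$ goes from a stable Hitchin pair to a stable pair of smaller slope. So $\nu_*\gamma=0$. Since $\nu^*E\to V$ is onto, $\gamma=0$.

Lemma 4 now applies. The same calculation on $X_{\bar K}$ shows that $G_K$ is smooth. ∎

This proves part 1 of the Theorem.

## 5. Projectivity

**Proposition 6.** *$G$ is closed in $H$. Hence $G\to N$ and $G\to A$ are projective.*

*Proof.* Since $G_K=H_K$, it suffices to show that a point $h\in H_s(k)$ in the closure of $G$ lies in $G$. As $G$ is flat, $h$ lies in the closure of $G_K$. Choose a map $T=\operatorname{Spec}k[[\pi]]\to H$ sending the closed point $o$ to $h$ and the generic point into $G_K$. It gives a family $(E,\theta,a)$ on $X_T$ and a $T$-flat subscheme $\Gamma\subset Z_T$.

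The surface $X_T$ is regular away from $p$, where it has an equation $xy=\pi^r$. Its minimal resolution $\mu:\tilde X\to X_T$ is a modification, with closed fibre $C^{(r-1)}$.

Put $V=(\mu^*E)^{\vee\vee}$, which is locally free because $\tilde X$ is a regular surface. Let $V'\subset V$ be the image of $\mu^*E$, so that $V/V'$ has finite length. The sheaf $E$ is $T$-flat with torsion-free fibres. So it is locally free away from $p$ and has depth two at $p$. It therefore equals any torsion-free coherent sheaf that contains it and agrees with it away from $p$. Hence
$$E=\mu_*V'=\mu_*V.$$
By $(\ast)$, $R^1\mu_*V'=0$. So $\mu_*(V/V')=0$, and $V'=V$.

The surjection $\mu^*E\to V$ defines a morphism $f:\tilde X\to\operatorname{Gr}_n(E)$. It factors through $\Gamma$, because it does so on the generic fibre and $\tilde X$ is integral.

In the closed fibre $\tilde X_o$, contract the lines on which $f$ is constant. We get a morphism $\bar f:C^{(m)}\to\Gamma_o$ for some $m$. The bundle $\bar f^*Q$ satisfies (G1) and has degree $d$. Its direct image on $C$ is that of $V_o$, which is $E_o$ by Lemma 1(a). By Lemma 1(c), $\bar f$ is a closed immersion. Both $C^{(m)}$ and $\Gamma_o$ satisfy (3), so they are equal. Thus $h\in G$. ∎

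This proves part 2.

## 6. The general Hitchin fibre

**Proof of part 3.** For $n=1$ every point is good, so let $n\ge2$. We have
$$H^1(C,\mathfrak m_pL)=H^1(\tilde C,L(-p_1-p_2))=0,$$
because $\ell-2>2(g-1)-2$. So $L|_C$ has a section $e$ with $e(p)\ne0$. Using powers of $e$, we see that every monic polynomial of degree $n$ occurs as $a(p)$. Hence a general $a$ has distinct roots at $p$.

Let $y$ be a point of the total space of $L|_C$ lying over a point $q\ne p$. Since $n\ell-2>2g-2$, the coefficient $a_n$ can have any first-order jet at $q$. So requiring $Y_a$ to be singular at $y$ imposes at least two independent affine-linear conditions on $a$. It imposes three if $e(q)\ne0$, because then $a_{n-1}(q)$ is also arbitrary. The points $y$ form a surface, and those with $e(q)=0$ form a curve. So the set of pairs $(a,y)$ with $Y_a$ singular at $y$ has dimension less than $\dim A_s$. ∎

From now on $\xi(s)$ is good.

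**Proof of part 4.** The cover $Y\to X$ is étale over $p$. So the singularities of $Y_s$ are exactly $n$ nodes. Its normalization $Y_s\times_C\tilde C$ is connected by (1), so $Y_s$ is integral. The non-smooth locus of $Y\to S$ is proper over $S$, and near $Y_s$ it consists only of these nodes. So $Y_K$ is smooth. It is geometrically connected by (1). ∎

**Proof of part 5.** On an integral curve every rank one torsion-free sheaf is stable. By (1), such a sheaf on a fibre of $Y$ has Euler characteristic $d+n(1-g)$ exactly when it has degree $\delta$. So the fibre of $N\to A$ over $\xi$ is $P$. The morphism $\nu_*:G_\xi\to P$ is the base change of $G\to N$, and hence is projective.

Let $P^0\subset P$ be the open locus of line bundles. It contains $P_K$. Over $P^0$ the sheaf $E=\psi_*\eta$ is locally free, and $\theta$ is locally the companion matrix of $\xi$. So $Z=X_{P^0}$ over $P^0$, and $\nu_*$ is an isomorphism there. Its inverse $\eta\mapsto\psi_*\eta$ is the classical spectral correspondence. In particular $G_{\xi,K}=\operatorname{Pic}^\delta(Y_K)$ is smooth.

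Next we check (E) for $G_\xi$. A pair $(V_0,\phi_0)$ with characteristic polynomial $\xi$ is the direct image of a $B_0$-flat sheaf $M_0$ on $Y\times_XX_0'$. The closed fibre of $M_0$ is invertible:

* over $C\setminus\{p\}$, it is torsion-free of rank one on a smooth curve;
* at each point of $\nu^{-1}(p)$, the Higgs field has distinct eigenvalues, and hence a cyclic vector.

By flatness $M_0$ is invertible. It extends to a line bundle on $Y\times_XX'$, because $H^2$ vanishes on a curve. The direct image of this line bundle extends $(V_0,\phi_0)$ and has characteristic polynomial $\xi$. By Lemma 4, $G_\xi$ is a normal crossing model.

Finally, $G_{\xi,K}$ is dense in $G_\xi$ by flatness. The next section shows that the remaining fibres of $\nu_*$ are nonempty, so $P_K$ is dense in $P$. Hence $\nu_*$ is birational. ∎

## 7. The toric fibres

We prove part 6. Let $\eta\in P_s(k)$ be non-free at exactly $j\ge1$ nodes, and put $E=\psi_*\eta$. Let $F$ be the scheme-theoretic fibre of $\nu_*$ over $\eta$. It parametrizes curves in the fibre $Z_\eta$ of $Z\to N$.

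Put $\Pi=(\mathbb P^1)^j$, with coordinates $z_i=u_i/v_i$. Write $\mathbf 0=(0,\dots,0)$ and $\boldsymbol\infty=(\infty,\dots,\infty)$.

**Step 1. The scheme $Z_\eta$ is $\tilde C\cup\Pi$, glued transversally at $p_1=\mathbf 0$ and $p_2=\boldsymbol\infty$.**

Away from $p$, the sheaf $\eta$ is invertible, so $Z_\eta\to C$ is an isomorphism there.

Over $\hat{\mathcal O}_{C,p}=k[[x,y]]/(xy)$ we have $\xi=\prod_i(\lambda-\lambda_i)$, where the differences of the roots are units. So $E=\bigoplus E_i$, where $E_i$ is the completed stalk of $\eta$ at the $i$th node. A rank one torsion-free module at a node is free or isomorphic to $(x,y)$. Number the nodes so that $E_i\cong(x,y)$ exactly for $i\le j$.

An invariant quotient of $E$ is a direct sum of quotients of the $E_i$. It has characteristic polynomial $\xi$ exactly when each summand has rank one. So over $\hat{\mathcal O}_{C,p}$, the scheme $Z_\eta$ is the fibre product of the $\operatorname{Gr}_1(E_i)$. The module $(x,y)$ is the direct sum of two cyclic modules, with annihilators $(x)$ and $(y)$. Hence this fibre product is
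$$\{xu_i=yv_i=0\ \text{ for }1\le i\le j\}\ \subset\ \operatorname{Spec}\hat{\mathcal O}_{C,p}\times\Pi.$$
These equations prove Step 1. Note also that $\det Q|_\Pi=\mathcal O(1,\dots,1)$.

**Step 2. The scheme $F$ represents flat families of chains of lines in $\Pi$ from $\mathbf 0$ to $\boldsymbol\infty$ of multidegree $(1,\dots,1)$.**

A $T$-point $X'\subset Z_\eta\times T$ of $F$ contains $(C\setminus\{p\})\times T$. So it contains its schematic closure $\tilde C\times T$. By Step 1, the ideal of $\tilde C$ in $Z_\eta$ is identified with the ideal of $\{\mathbf 0,\boldsymbol\infty\}$ in $\Pi$. So $X'\mapsto D=X'\cap(\Pi\times T)$ is a bijection from flat subschemes containing $\tilde C\times T$ to flat subschemes of $\Pi\times T$ containing $\{\mathbf 0,\boldsymbol\infty\}\times T$.

On a geometric fibre, $X'$ belongs to $G$ exactly when $D$ is a chain from $\mathbf 0$ to $\boldsymbol\infty$ and $\deg Q|_{X'}=d$. The inclusion of $E$ in the direct image of $Q|_{\tilde C}$ has colength $n-j$, one for each free $E_i$. By Riemann–Roch, $\deg Q|_{\tilde C}=d-j$. So the condition is that $D$ has total degree $j$. A chain from $\mathbf 0$ to $\boldsymbol\infty$ has degree at least one over each of the $j$ factors, which proves Step 2.

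**Step 3. The scheme $F$ is covered by affine spaces $F_\sigma\cong\mathbb A^{j-1}$, one for each permutation $\sigma$ of $\{1,\dots,j\}$.**

Number the components of such a chain starting from $\mathbf 0$. Each $z_i$ is nonconstant on exactly one component, say the $r(i)$th. It equals $0$ on the earlier components and $\infty$ on the later ones. So for $i\ne i'$,
$$u_iv_{i'}\ \text{ is not identically zero on }D\iff r(i)\le r(i').\tag{4}$$

Both $u_iv_{i'}$ and $u_{i'}v_i$ are sections of the line bundle
$$M=\bigl(\mathcal O_i(1)\otimes\mathcal O_{i'}(1)\bigr)\big|_D(-\mathbf 0-\boldsymbol\infty),$$
where $\mathcal O_i(1)$ comes from the $i$th factor. This bundle has degree zero, so $\chi(M)=1$. Since $\omega_D\cong\mathcal O_D(-\mathbf 0-\boldsymbol\infty)$, the group $H^1(M)$ is dual to $H^0(D,\mathcal O_i(-1)\otimes\mathcal O_{i'}(-1))=0$. So, for the universal chain, the direct image of $M$ on $F$ is a line bundle that commutes with base change. By (4), $u_iv_{i'}$ generates it exactly where $r(i)\le r(i')$.

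It follows that the loci
$$F_\sigma=\{r(\sigma(1))\le\dots\le r(\sigma(j))\}$$
are open. They cover $F$, and by symmetry we may take $\sigma=\mathrm{id}$. On $F_{\mathrm{id}}$ there are then unique functions $c_1,\dots,c_{j-1}$ such that the universal chain satisfies
$$u_{i+1}v_i=c_i\,u_iv_{i+1}\qquad(1\le i<j).\tag{5}$$

Conversely, equations (5) define a subscheme $\mathcal D\subset\Pi\times\mathbb A^{j-1}$. On $\mathcal D$, the condition $z_i\ne\infty$ implies $z_{i+1}\ne\infty$. So $\mathcal D$ is covered by the charts
$$\{z_1,\dots,z_i\ne0;\ \ z_{i+1},\dots,z_j\ne\infty\},\qquad0\le i\le j.$$
For $i=0$ and $i=j$ the chart is an affine line over $\mathbb A^{j-1}$. For $0<i<j$, the equations eliminate all coordinates except $z_i^{-1}$ and $z_{i+1}$, and leave the single relation
$$z_i^{-1}\cdot z_{i+1}=c_i.$$
So $\mathcal D$ is a flat family of nodal curves.

Its fibre over a point $c$ has one line for each maximal block of consecutive indices linked by nonzero $c_i$. On that line the coordinates in the block move proportionally, the earlier ones equal $\infty$, and the later ones equal $0$. This is a chain belonging to $F_{\mathrm{id}}$.

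Any family in $F_{\mathrm{id}}$ is contained in the pullback of $\mathcal D$ by its functions $c_i$. Both families are flat with the same Hilbert polynomial, so they are equal. Thus $(c_i):F_{\mathrm{id}}\to\mathbb A^{j-1}$ is an isomorphism.

**Step 4. The fan.**

The torus $\mathbb G_m^j$ acts on $\Pi$ by scaling the coordinates. So it acts on $F$, preserving each $F_\sigma$. By (5), an element $(b_1,\dots,b_j)$ multiplies the coordinates of $F_\sigma$ by
$$b_{\sigma(i+1)}/b_{\sigma(i)},\qquad1\le i<j.$$
Hence the action factors through the diagonal torus $\mathbb T=\mathbb G_m^j/\mathbb G_m$ of $PGL_j$, and these characters are the system of simple roots attached to $\sigma$. So $F_\sigma$ is the affine toric variety of the corresponding Weyl chamber.

All the $F_\sigma$ have the same open orbit, namely the irreducible chains, and $F$ is separated. Therefore $F$ is the toric variety of the fan of Weyl chambers, which is $\overline{\mathbb T}\subset\overline{PGL_j}$. This completes the proof of the Theorem. ∎

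**Remark.** The identification is canonical in the following sense. Let $K_1,K_2\subset E\otimes k(p)$ be the kernels of the quotients given by the points $p_1,p_2\in Z_\eta$. They have dimension $j$. By Step 1, the kernels at the points of $\mathbb G_m^j\subset\Pi$ are the graphs of the isomorphisms $K_1\to K_2$ that commute with $\theta$. So the open orbit of $F$ is the space of these isomorphisms up to scalars, and $F$ is its closure in the wonderful compactification of $\operatorname{Isom}(K_1,K_2)/\mathbb G_m\cong PGL_j$.
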